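\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\Oscr{\mathcal{O}}
\def\ot{\otimes}
\DeclareMathOperator{\uaut}{\underline{aut}}
\DeclareMathOperator{\uend}{\underline{end}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Hidden symmetries of projective curves}
\author{Claude}
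\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manin's problem of ``hidden symmetry'' concerns the universal Hopf algebra $\uaut(A)$ coacting on the homogeneous coordinate ring $A$ of a projective variety. We show that for a very general curve of genus $g\ge2$ and degree $d$ in $\PP^r$ this Hopf algebra collapses to $\CC[u^{\pm1}]$, provided the Brill--Noether number is positive and $(d,g)$ avoids finitely many lines depending on $r$. On these lines we obtain the same conclusion for finite dimensional representations, and hence for all Hopf actions. In contrast, every non-linear complete intersection variety has hidden symmetries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Among the Hopf algebras which coact on a graded algebra $A=\CC\oplus A_1\oplus A_2\oplus\cdots$ there is a universal one, $\uaut(A)$. It was introduced by Manin \cite{manin} as the Hopf envelope of a universal bialgebra $\uend(A)$. Suppose that $A$ is the homogeneous coordinate ring of a projective variety $X$. Then the largest commutative quotient of $\uaut(A)$ describes the linear automorphisms of the cone over $X$. If $\uaut(A)$ is not commutative we say that $X$ has \emph{hidden symmetries}. The problem of understanding these was raised in \cite[\S13.8]{manin}.

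For projective space the answer is known. Raedschelders and Van den Bergh \cite{RV} show that $\uaut(A)$ is then quasi-hereditary and contains $\uend(A)$. The bialgebra $\uend(A)$ is understood whenever $A$ is Koszul \cite{KV}, and it is very large. Accordingly $\uaut(A)$ has been thought of as being, as a rule, much bigger than the classical automorphism group, see \cite[\S1]{RVsurvey}. However, as pointed out in \cite[\S3.3]{RVsurvey}, without a regularity hypothesis on $A$ it is not clear whether the Hopf envelope may collapse. To our knowledge $\uaut(A)$ has not been determined for any curve of positive genus.

In this paper we determine it for very general curves, in most degrees. It turns out that the Hopf envelope collapses as far as it possibly can.

Let us state the results. The grading of $A$ is a coaction of $\Oscr(\Gm)=\CC[u^{\pm1}]$, so there is a surjection $\uaut(A)\to\Oscr(\Gm)$. We write $\uaut(A)=\Oscr(\Gm)$ if it is bijective. Recall that for $r\ge3$ and
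\[
\rho:=g-(r+1)(g-d+r)\ge0
\]
there is a unique component of the Hilbert scheme of smooth non-degenerate curves of degree $d$ and genus $g$ in $\PP^r$ which dominates the moduli space of curves. Its members are called Brill--Noether curves. Throughout we put
\[
c=\gcd(d,g-1).
\]

\begin{theorem}[\S\ref{sec:proofs}]\label{th:main}
Assume $g\ge2$, $r\ge3$ and $\rho>0$. Let $A$ be the homogeneous coordinate ring of a very general Brill--Noether curve of degree $d$ and genus $g$ in $\PP^r$. If $d\ge rc$ or $(c-1)^2\le g$, then
\[
\uaut(A)=\Oscr(\Gm).
\]
\end{theorem}

The inequality $d\ge rc$ can only fail if $d=j(g-1)/i$ with $1\le i\le j<r$ (Remark \ref{rem:lines}). For example a very general Brill--Noether curve of genus $g\ge2$ in $\PP^3$ with $\rho>0$ has no hidden symmetries, except possibly if its degree is $g-1$ or $2g-2$.

There are also results for individual curves. Let $L$ be a line bundle of degree $d>0$ on a curve $X$ of genus $g\ge2$, with canonical bundle $K$. By a \emph{coordinate ring} of $(X,L)$ we mean a graded subalgebra of finite codimension in $\bigoplus_{n\ge0}H^0(L^n)$. This includes the homogeneous coordinate ring of any embedding with $\Oscr_X(1)=L$. We call $L$ \emph{non-resonant} if the line bundles $L^a\ot K^b$ of degree zero are Zariski dense in $\Pic^0X$. A very general $L$ on an arbitrary curve has this property. If the Jacobian is simple, it just says that no positive power of $L$ is a power of $K$.

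\begin{theorem}[Theorem \ref{th:fd}, Corollary \ref{cor:actions}, \S\ref{sec:proofs}]\label{th:second}
Let $X$ be a smooth projective curve of genus $g\ge2$, let $L$ be non-resonant, and let $A$ be a coordinate ring of $(X,L)$.
\begin{enumerate}
\item Every algebra morphism from $\uaut(A)$ to a finite dimensional algebra factors through $\Oscr(\Gm)$. Any Hopf algebra which acts on $A$ and preserves the grading acts by scalars on each $A_n$.
\item If $c\le2$, or if $X$ is general and $(c-1)^2\le g$, then $\uaut(A)=\Oscr(\Gm)$.
\end{enumerate}
\end{theorem}

Part (1) has no numerical hypothesis, so it applies to very general Brill--Noether curves whenever $g\ge2$ and $\rho>0$. In the cases which Theorem \ref{th:main} leaves out we do not know whether $\uaut(A)$ itself equals $\Oscr(\Gm)$. Part (2) covers all degrees in genus two and three. It also yields commutative Koszul domains for which $\uend(A)$ has exponential growth while its Hopf envelope is a Laurent polynomial ring (Example \ref{ex:koszul}).

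Some hypothesis relating $L$ to $K$ is needed, because of the following result.

\begin{theorem}[Theorem \ref{th:ci}]\label{th:third}
Let $A$ be the homogeneous coordinate ring of an integral complete intersection which is not a linear space. Then $\uaut(A)$ has a non-commutative finite dimensional quotient algebra.
\end{theorem}

Thus a general canonical curve of genus four has hidden symmetries, although it has no automorphisms. In this case $\rho=0$ and $(c-1)^2=g$.

The proof of Theorem \ref{th:main} uses no presentation of $\uaut(A)$. We work with comodules instead, in the Tannakian spirit of \cite{RV}. What distinguishes $\uaut(A)$ from $\uend(A)$ is that its comodules have duals. Combined with Serre duality, this puts comodule structures on all the spaces $H^0(L^a\ot K^b)$. For non-resonant $L$ these include a dense family of linear systems with only $c$ sections. If the multiplication of two linear systems is injective, then the commutativity of $\Oscr_X$ forces the flip of the two tensor factors to be colinear. Products of the small linear systems span $A_n$ for suitable $n$, and so the flip of $A_n\ot A_n$ is colinear too.

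Several ``no quantum symmetry'' theorems for commutative algebras are known. They assume that the Hopf algebra is semisimple \cite{EW}, that it comes from a compact quantum group \cite{goswami}, or that it preserves a bilinear form \cite{EGMW}. Here the Hopf algebra is arbitrary and the hypotheses are on the variety. Proving commutativity by showing that the flip is colinear is a familiar device, see for example \cite{chirvasitu}. The appearance of double duals in Proposition \ref{prop:serre} parallels the relation between the Nakayama automorphism and the square of the antipode found in \cite{CWZ}.

Finally, the construction behind Theorem \ref{th:third} relies on the Ulrich modules of \cite{HUB}. The correspondence between such modules and matrices of linear forms goes back at least to \cite{VdB}. Commuting linear forms with non-commuting coefficients, adapted to a regular sequence, were recently used in \cite{EGH} to prove the Eisenbud--Green--Harris conjecture in characteristic zero.

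\section{Preliminaries}

We work over $\CC$. Curves are smooth, connected and projective unless stated otherwise. ``General'' means outside a proper closed subset, and ``very general'' means outside countably many of those. Antipodes are not assumed to be bijective.

\subsection{Comodules}\label{sec:comod}
Let $H$ be a Hopf algebra with antipode $S$. Comodules are left comodules, and we write $\delta(x)=x_{(-1)}\ot x_{(0)}$. The \emph{matrix} $z$ of a finite dimensional comodule $Y$ with basis $(e_i)$ is defined by $\delta(e_i)=\sum_jz_{ij}\ot e_j$. It is invertible, with inverse $S(z)$.

The dual $Y^*$ is the comodule with matrix $(z^{-1})^t$. The maps
\begin{equation}\label{eq:ev}
Y\ot Y^*\to\CC,\qquad \CC\to Y^*\ot Y
\end{equation}
are colinear, and $(Y\ot Y')^*=Y'^*\ot Y^*$. It follows that a linear map $Y\ot Y'\to Y''$ is colinear if and only if its adjoint $Y'\to Y^*\ot Y''$ is colinear. We also note that the flip of $Y\ot Y$ is colinear if and only if the entries of $z$ commute.

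\subsection{The universal coacting Hopf algebra}
Let $A$ be a finitely generated connected graded algebra. Algebra morphisms $\pi:\uend(A)\to D$ correspond to algebra morphisms
\[
\psi=(\pi\ot1)\delta:A\to D\ot A
\]
which are graded, i.e.\ $\psi(A_n)\subset D\ot A_n$. The Hopf envelope $\uaut(A)$ of $B=\uend(A)$ has the following description (see \cite[Ch.\ 7]{manin}, \cite[Theorem 2.6.3]{pareigis}, \cite{takeuchi}). Let $B_j$ be $B$ for $j$ even and $B^{\mathrm{op,cop}}$ for $j$ odd. An algebra morphism $\uaut(A)\to D$ is the same as a sequence of algebra morphisms $\pi_j:B_j\to D$, $j\ge0$, such that $\pi_{j+1}$ is the inverse of $\pi_j$ in the convolution algebra $\Hom(B_j,D)$. In particular it is determined by $\psi$.

Call a square matrix over $D$ \emph{totally invertible} if the operation $z\mapsto(z^{-1})^t$ can be applied to it any number of times.

\begin{lemma}\label{lem:extend}
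Let $D$ be finite dimensional and let $\psi:A\to D\ot A$ be a graded algebra morphism. Assume that $V=A_0\oplus\cdots\oplus A_s$ generates $A$, and that the matrix $z$ of $\psi$ on $V$ is totally invertible. Then $\psi$ comes from an algebra morphism $\uaut(A)\to D$.
\end{lemma}
\begin{proof}
Let $\pi_0:B\to D$ correspond to $\psi$. The bialgebra $B$ is the increasing union of the subcoalgebras $C_n$ spanned by the matrix entries of $V^{\ot n}$. The convolution algebra $\Hom(C_n,D)$ is a unital subalgebra of a matrix algebra over $D$, and there $\pi_0$ is a product of $n$ invertible matrices. By finite dimensionality $\pi_0$ is invertible in $\Hom(C_n,D)$. Hence $\pi_0$ has a convolution inverse $\pi_1$ on $B$. As for an antipode, $\pi_1$ is an algebra morphism $B_1\to D$.

Now $B_1$ is generated by the entries of the transposed matrix, which $\pi_1$ sends to $(z^{-1})^t$. So the argument can be repeated.
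\end{proof}

\subsection{Coordinate rings of curves}
Let $L$ be a line bundle of degree $d>0$ on a curve $X$, and let $A$ be a coordinate ring of $(X,L)$. It is a finitely generated domain. By Serre's theorem, coherent sheaves on $X$ are the same as finitely generated graded $A$-modules modulo those of finite length. We write $\tilde N$ for the sheaf associated to $N$. One has \cite[Proposition 7.2]{AZ}
\begin{equation}\label{eq:serre}
\Ext^i_X(\tilde N,\tilde N')=\varinjlim_j\Ext^i_A(N_{\ge j},N')_0,
\end{equation}
and for $i=0$ the system is eventually constant. For $p\in X$ let $I_p\subset A$ be the graded prime ideal of sections vanishing at $p$.

\begin{lemma}\label{lem:points}
Let $\pi:\uaut(A)\to D$ be an algebra morphism such that $\psi(I_p)\subset D\ot I_p$ for all $p\in X$. Then $\pi$ factors through $\Oscr(\Gm)$.
\end{lemma}
\begin{proof}
Let $A_n\ne0$ and $\lambda\in D^*$. The endomorphism $(\lambda\ot1)\psi$ of $A_n$ preserves every $(I_p)_n$. So evaluation at any point outside the base locus of $A_n$ is an eigenvector of its transpose. As $X$ is irreducible these eigenvectors have the same eigenvalue. They span $A_n^*$, so the endomorphism is a scalar.

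It follows that $\psi(a)=u_n\ot a$ for $a\in A_n$, where $u_n\in D$ is a unit. Since $A$ is a domain we have $u_nu_{n'}=u_{n+n'}$. Since $A_n\neq0$ for $n\gg0$, this gives $u_n=u^n$ for a unit $u$. We conclude because $\pi$ is determined by $\psi$.
\end{proof}

From here until the end of \S\ref{sec:general} we assume $g\ge2$. Put $\Lambda=\ZZ^2$ and $\Lambda^+=\ZZ\times\ZZ_{\ge0}$. For $\mu=(a,b)\in\Lambda$ put
\[
M_\mu=L^a\ot K^b,\qquad V_\mu=H^0(M_\mu),\qquad \deg\mu=ad+b(2g-2).
\]
Multiplication of sections makes $\bigoplus_\mu V_\mu$ into a commutative ring. We also put
\[
m=g-1+c.
\]
A general line bundle of degree $m$ is non-special and has $h^0=c$.

\begin{lemma}\label{lem:dense}
Assume that $L$ is non-resonant.
\begin{enumerate}
\item For $e\in\{0,2-2g,m\}$ the $M_\mu$ with $\mu\in\Lambda^+$ and $\deg\mu=e$ are dense in $\Pic^eX$.
\item If $\sigma$ is an automorphism of $X$ with $\sigma^*L^n\cong L^n$ for some $n>0$, then $\sigma=1$.
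\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\deg$ is generated by $\gcd(d,2g-2)$, which is $c$ or $2c$. In the second case $(g-1)/c$ is odd. So $m$ lies in the image in both cases.

The kernel of $\deg$ has a generator $\mu_0$ with positive second coordinate. Put $\eta=M_{\mu_0}$. The closure of $\{\eta^k\mid k\ge0\}$ is a closed submonoid of $\Pic^0X$, hence a subgroup, hence everything. If $\deg\mu=e$ then $\mu+k\mu_0\in\Lambda^+$ for $k\gg0$. This proves (1).

In (2) the automorphism $\sigma^*$ fixes $\eta^n$, whose powers are still dense. So it is the identity on $\Pic^0X$. For $g\ge2$ the automorphism group acts faithfully on the Jacobian.
\end{proof}

\section{Equivariant line bundles}\label{sec:equivariant}

Put $H=\uaut(A)$. In this section we show that the symmetries of $A$ extend to the line bundles $M_\mu$ for $\mu\in\Lambda^+$. Since the tensor product of comodules is not symmetric, we have to distinguish between left and right $A$-modules.

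\subsection{Equivariant modules}
An \emph{equivariant left module} is a finitely generated graded $A$-module $N$ with a comodule structure on each $N_i$, such that $A\ot N\to N$ is colinear. For an equivariant right module we require instead that $N\ot A\to N$ is colinear. Morphisms are colinear module maps of degree zero. If $N$ is an equivariant left module and $Y$ is a finite dimensional comodule, then $N\ot Y$, the shifts $N(a)$ and the truncations $N_{\ge j}$ are equivariant left modules as well.

\begin{lemma}\label{lem:ext}
For equivariant left modules $N,N'$ the spaces $\Ext^i_X(\tilde N,\tilde N')$ carry comodule structures, functorial in $N$ and $N'$, with the following properties. Here $Y$ is a finite dimensional comodule.
\begin{enumerate}
\item The canonical isomorphisms
\begin{align*}
\Ext^i_X(\tilde N\ot Y,\tilde N')&\cong Y^*\ot\Ext^i_X(\tilde N,\tilde N'),\\
\Ext^i_X(\tilde N,\tilde N'\ot Y)&\cong\Ext^i_X(\tilde N,\tilde N')\ot Y
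\end{align*}
are colinear.
\item A linear map $Y\to\Hom_X(\tilde N,\tilde N')$ is colinear if and only if the corresponding map $N_{\ge j}\ot Y\to N'$ is colinear for $j\gg0$.
\item If $N''$ is a third equivariant left module, then composition
\[
\Hom_X(\tilde N,\tilde N')\ot\Hom_X(\tilde N',\tilde N'')\to\Hom_X(\tilde N,\tilde N'')
\]
is colinear.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite dimensional graded comodule $Z$ we regard $\Hom_A(A\ot Z,N')=Z^*\ot N'$ as a comodule. A morphism $A\ot Z'\to A\ot Z$ is given by a colinear map $Z'\to A\ot Z$. The map which it induces on $\Hom_A(-,N')$ is the composition
\[
Z^*\ot N'\to Z'^*\ot Z'\ot Z^*\ot N'\to Z'^*\ot A\ot Z\ot Z^*\ot N'\to Z'^*\ot N'.
\]
This is colinear by \eqref{eq:ev}.

Fix $s$. Put $N^0=N$ and $F_k=A\ot(N^k)_{\le s}$, and let $N^{k+1}$ be the kernel of $F_k\to N^k$. The complex $F_\bullet$ is functorial in $N$ and in $s$, and it commutes with $-\ot Y$. Take $s$ so large that $\Tor^A_k(\CC,N)$ lives in degrees $\le s$ for $k\le i+1$. By the long exact sequence the same then holds for $N^1$ and $k\le i$. By induction $F_{i+1}\to\cdots\to F_0\to N\to0$ is exact.

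So $\Ext^i_A(N,N')_0$ is the cohomology of a complex of comodules. By functoriality in $s$ the resulting comodule structure does not depend on $s\gg0$. We now use \eqref{eq:serre} to define the structure on $\Ext^i_X$. Functoriality and (1) hold already for the complexes.

By construction $\Hom_A(N_{\ge j},N')_0$ is a subcomodule of $\bigoplus_{j\le k\le s}N_k^*\ot N'_k$ for all $s\gg0$. Hence (2) follows from the adjunction in \S\ref{sec:comod}. For (3) let $Y,Y'$ be the two tensor factors. By (2) the maps $N_{\ge j}\ot Y\ot Y'\to N'_{\ge j}\ot Y'\to N''$ are colinear for $j\gg0$, and we apply (2) once more.
\end{proof}

Right multiplication $A(n)\ot A_k\to A(n+k)$ is a morphism of equivariant left modules. So the lemma shows that the maps
\begin{equation}\label{eq:right}
\Ext^i_X(\tilde N,L^n)\ot A_k\to\Ext^i_X(\tilde N,L^{n+k})
\end{equation}
are colinear.

\subsection{Twisting by the canonical bundle}
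For an equivariant left module $N$ put
\[
\Sigma N=\bigoplus_{n\ge0}\Ext^1_X(\tilde N,L^{-n})^*.
\]
By Serre duality this is the $A$-module $\bigoplus_{n\ge0}H^0(\tilde N\ot K\ot L^n)$. So it is finitely generated and its sheaf is $\tilde N\ot K$.

\begin{proposition}\label{prop:serre}
$\Sigma N$ is an equivariant left module. If $Y$ is a subcomodule of $\Hom_X(\tilde N,\tilde N')$, then $\{f\ot1_K\mid f\in Y\}$ is a subcomodule of $\Hom_X(\widetilde{\Sigma N},\widetilde{\Sigma N'})$.
\end{proposition}
\begin{proof}
Write $E_n=\Ext^1_X(\tilde N,L^{-n})$. The action of $A_k$ on $\Sigma N$ is the composition
\[
A_k\ot E_n^*\to E_{n+k}^*\ot E_{n+k}\ot A_k\ot E_n^*\to E_{n+k}^*\ot E_n\ot E_n^*\to E_{n+k}^*,
\]
which is colinear by \eqref{eq:ev} and \eqref{eq:right}.

By Lemma \ref{lem:ext}, $\Sigma$ is a functor with $\Sigma(N_{\ge j})=\Sigma N$ and $\Sigma(N\ot Y)=\Sigma N\ot Y^{**}$. Applying it to $N_{\ge j}\ot Y\to N'$ we get a morphism $\Sigma N\ot Y^{**}\to\Sigma N'$. This corresponds to a colinear map $Y^{**}\to\Hom_X(\widetilde{\Sigma N},\widetilde{\Sigma N'})$. By the naturality of Serre duality the underlying linear map is $f\mapsto f\ot1_K$.
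\end{proof}

For $\gamma=(a,b)\in\Lambda^+$ the equivariant left module $\Sigma^b(A(a))$ has sheaf $M_\gamma$. So whenever $\gamma$ and $\gamma+\mu$ lie in $\Lambda^+$ we obtain a comodule
\[
V_\mu^\gamma:=\Hom_X(M_\gamma,M_{\gamma+\mu}).
\]
Its underlying vector space is $V_\mu$, but a priori the coaction depends on $\gamma$.

\begin{corollary}\label{cor:system}
\begin{enumerate}
\item The multiplication maps $V_\mu^\gamma\ot V_\nu^{\gamma+\mu}\to V_{\mu+\nu}^\gamma$ are colinear.
\item $A_n$ is a subcomodule of $V_{(n,0)}^\gamma$ for every $\gamma\in\Lambda^+$. For $\gamma=(a,0)$ the induced coaction on $A_n$ is the original one.
\item For $\gamma\in\Lambda^+$ the line bundle $M_\gamma^{-1}$ is the sheaf of an equivariant right module.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is Lemma \ref{lem:ext}(3). For $\gamma=(a,0)$, part (2) is Lemma \ref{lem:ext}(2) applied to $A(a)\ot A_n\to A(a+n)$. The general case follows by induction on $b$ from Proposition \ref{prop:serre}. For (3) take $\bigoplus_{n\ge0}\Hom_X(M_\gamma,L^n)$ and use \eqref{eq:right}.
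\end{proof}

\section{Finite dimensional representations}

A finite dimensional $H$-module acts on coherent sheaves. We show that it fixes a general line bundle, and then that it fixes every point.

\begin{theorem}\label{th:fd}
Assume that $L$ is non-resonant. Then every algebra morphism $\pi$ from $\uaut(A)$ to a finite dimensional algebra $D$ factors through $\Oscr(\Gm)$.
\end{theorem}
\begin{proof}
Put $w=\dim D$. For a graded right $A$-module $N$ let $\Phi(N)=D\ot N$, with $A$ acting through $\psi:A\to D\ot A$. If $N$ is equivariant, then
\[
v\ot x\mapsto v\,\pi(x_{(-1)})\ot x_{(0)}
\]
is an $A$-linear map $N^{\oplus w}\to\Phi(N)$. It is bijective, with inverse given by the same formula with $\pi S$ in place of $\pi$. In particular $\Phi(A)\cong A^{\oplus w}$. The functor $\Phi$ is linear and exact, so it preserves finitely generated modules. It multiplies Hilbert functions by $w$, and hence it induces an exact functor on coherent sheaves. We denote this functor by $\Phi$ as well.

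Call a sheaf $\mathcal F$ \emph{fixed} if $\Phi(\mathcal F)\cong\mathcal F^{\oplus w}$. By Corollary \ref{cor:system}(3) and Lemma \ref{lem:dense}(1) the fixed line bundles are dense in $\Pic^eX$ for $e=0$ and $e=2g-2$. We claim that they contain a non-empty open subset.

Let $T\subset\Pic^eX$ be a non-empty affine open subset, and let $\mathcal P$ be a Poincar\'e bundle on $X\times T$. For $n_0\gg0$ the module $N=\bigoplus_{n\ge n_0}H^0(X\times T,\mathcal P\ot L^n)$ is finitely generated over $A\ot\Oscr(T)$, flat over $T$, and its formation commutes with base change. As before $\Phi(N)$ is finitely generated. It defines a $T$-flat coherent sheaf $\mathcal E$ on $X\times T$ whose fiber at $\alpha\in T$ is $\Phi(\alpha)$. Put $\mathcal G=\mathcal E\ot\mathcal P^{-1}$. After shrinking $T$, the direct image of $\mathcal G$ is locally free and commutes with base change. Then the set of $\alpha$ for which $H^0(\mathcal G_\alpha)\ot\Oscr_X\to\mathcal G_\alpha$ is an isomorphism is open. Comparing Hilbert polynomials we see that it is the set of fixed line bundles in $T$. This proves the claim.

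Now take distinct points $p,q\in X$. By the claim there are fixed line bundles $\alpha,\beta$ with $\beta\cong\alpha\ot K(p-q)$. The line bundle $K(p-q)$ has $g-1$ sections, all of which come from $K(-q)$. So its base divisor $Z$ is $p$ if $X$ is not hyperelliptic. If $X$ is hyperelliptic it is $p+q'$, with $q'$ conjugate to $q$. Applying $\Phi$ to the exact sequence $\alpha^{\oplus(g-1)}\to\beta\to\Oscr_Z\to0$ gives an exact sequence
\[
\alpha^{\oplus w(g-1)}\to\beta^{\oplus w}\to\Phi(\Oscr_Z)\to0.
\]
Every map $\alpha\to\beta$ vanishes on $Z$, so $\Phi(\Oscr_Z)$ surjects onto $\Oscr_Z^{\oplus w}$. The lengths agree, and hence $\Oscr_Z$ is fixed. For general $q$ the sheaf $\Oscr_p$ is a summand of $\Oscr_Z$. Letting $q$ vary we find that $\Oscr_p$ is fixed.

It follows that $\Phi(A/I_p)$ is annihilated by $I_p$ in large degrees. So for a non-zero homogeneous $x\in A/I_p$ of large degree and $a\in I_p$ we have $(1\ot x)\psi(a)=0$ in $D\ot A/I_p$. As $A/I_p$ is a domain this means $\psi(a)\in D\ot I_p$. Now apply Lemma \ref{lem:points}.
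\end{proof}

\begin{corollary}\label{cor:actions}
Assume that $L$ is non-resonant, and that $A$ is a graded module algebra over a Hopf algebra $U$. Then every element of $U$ acts by a scalar on each $A_n$.
\end{corollary}
\begin{proof}
The finite dual $U^\circ$ coacts on $A$ from the right. Since $A$ is commutative, it is a left comodule algebra over the Hopf algebra $(U^\circ)^{\mathrm{op,cop}}$. For every finite dimensional subcoalgebra $C\subset U$ we thus get an algebra morphism $\uaut(A)\to(C^*)^{\mathrm{op}}$. By Theorem \ref{th:fd}, $C$ acts by scalars on each $A_n$. These subcoalgebras exhaust $U$.
\end{proof}

\section{The collapse of $\uaut(A)$}

The constructibility argument above is not available when $D=H$. We replace it by a study of the comodules $V_\mu^\gamma$.

\subsection{Steps and paths}

\begin{definition}
A \emph{step} is a pair $(\mu,Y)$, where $\mu\in\Lambda$ and $Y\subset V_\mu$ is a subspace which is a subcomodule of $V_\mu^\gamma$ whenever the latter is defined. We write $Y^\gamma$ for this subcomodule. Two steps $(\mu,Y)$ and $(\mu',Y')$ are \emph{independent} if the multiplication map $Y\ot Y'\to V_{\mu+\mu'}$ is injective.

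A \emph{path of degree $n$} is a sequence of steps $(\mu_1,Y_1),\ldots,(\mu_s,Y_s)$ such that $\sum_i\mu_i=(n,0)$ and all partial sums $\mu_1+\cdots+\mu_i$ lie in $\Lambda^+$. A set of such paths is \emph{spanning} if the corresponding products $Y_1\cdots Y_s$ span $H^0(L^n)$.
\end{definition}

Every $(\mu,V_\mu)$ is a step. By Corollary \ref{cor:system}(2), so is $((1,0),A_1)$.

\begin{lemma}\label{lem:flip}
Assume $A_n=H^0(L^n)$. Let $\Pi$ and $\Pi'$ be spanning sets of paths of degree $n$, such that every step occurring in $\Pi$ is independent of every step occurring in $\Pi'$. Then the entries of the matrix of $A_n$ commute.
\end{lemma}
\begin{proof}
Let $(\mu,Y)$ and $(\mu',Y')$ be independent, and assume that $\gamma$, $\gamma+\mu$, $\gamma+\mu'$ and $\gamma+\mu+\mu'$ lie in $\Lambda^+$. By Corollary \ref{cor:system}(1) the two multiplication maps
\[
Y^\gamma\ot Y'^{\gamma+\mu}\longrightarrow V^\gamma_{\mu+\mu'}\longleftarrow Y'^{\gamma}\ot Y^{\gamma+\mu'}
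\]
are colinear. They are injective, and they differ by the flip. Hence the flip
\begin{equation}\label{eq:flip}
Y^\gamma\ot Y'^{\gamma+\mu}\to Y'^{\gamma}\ot Y^{\gamma+\mu'}
\end{equation}
is colinear.

Take paths $(\mu_i,Y_i)_{i\le s}$ in $\Pi$ and $(\mu'_j,Y'_j)_{j\le t}$ in $\Pi'$. To every shuffle of these two sequences we attach a comodule. It is the tensor product of the spaces $Y_i,Y'_j$ in the order given by the shuffle, where each factor carries as superscript the sum of the preceding $\mu$'s and $\mu'$'s. This makes sense because all points
\[
(\mu_1+\cdots+\mu_i)+(\mu'_1+\cdots+\mu'_j)
\]
lie in $\Lambda^+$. Interchanging two adjacent factors which belong to different paths is an instance of \eqref{eq:flip}. After $st$ such interchanges we find that the flip
\[
(Y_1\ot\cdots\ot Y_s)\ot(Y'_1\ot\cdots\ot Y'_t)\to(Y'_1\ot\cdots\ot Y'_t)\ot(Y_1\ot\cdots\ot Y_s)
\]
is colinear for the two extreme shuffles.

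Multiplying inside the brackets maps both sides colinearly to $V_{(n,0)}^{(0,0)}\ot V_{(n,0)}^{(n,0)}$. By Corollary \ref{cor:system}(2) this comodule is $A_n\ot A_n$. So the flip of $A_n\ot A_n$ is colinear on the subcomodule $Y_1\cdots Y_s\ot Y'_1\cdots Y'_t$. These subcomodules span $A_n\ot A_n$.
\end{proof}

\subsection{Spanning sets of paths}

\begin{lemma}\label{lem:span}
Assume that $L$ is non-resonant. Let $n$ be a multiple of $m$ with $nd\ge m+2g$, and let $\Omega\subset\Pic^mX$ be open and non-empty. Then the paths of degree $n$ all of whose steps have the form $(\mu,V_\mu)$ with $M_\mu\in\Omega$ form a spanning set.
\end{lemma}
\begin{proof}
Put $s=nd/m\ge2$. Let $T$ be the variety of tuples $(N_1,\ldots,N_s)$ of non-special line bundles of degree $m$ with tensor product $L^n$. It is a non-empty open subset of a variety isomorphic to $(\Pic^mX)^{s-1}$.

By Lemma \ref{lem:dense}(1) the tuples $(M_{\mu_1},\ldots,M_{\mu_s})\in T$ with $\mu_i\in\Lambda$ and $\sum_i\mu_i=(n,0)$ are dense in $T$. They remain so if we require all entries to lie in $\Omega$. Each of them gives a path, once we order the $\mu_i$ by decreasing second coordinate.

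Let $\lambda$ be a linear form on $H^0(L^n)$ which vanishes on the products attached to these paths. The spaces $H^0(N_i)$ form vector bundles on $T$, so the vanishing of $\lambda$ on $H^0(N_1)\cdots H^0(N_s)$ is a closed condition. It therefore holds on all of $T$.

It remains to show that a general section of $L^n$ lies in one of these products. Consider the pairs $(E,F)$, where $F\in|L^n|$ and $E\le F$ is effective of degree $m$. Since $nd-m\ge2g$, they form a projective bundle over the symmetric power $X^{(m)}$, of total dimension $nd-g=\dim|L^n|$. Since $m\ge g$, the special divisors form a proper closed subset of $X^{(m)}$. Hence a general $F\in|L^n|$ contains no special divisor of degree $m$. Dividing the points of $F$ into $s$ groups of size $m$ gives the required factorization. So $\lambda=0$.
\end{proof}

\subsection{A criterion}

\begin{theorem}\label{th:criterion}
Let $L$ be non-resonant and let $A$ be a coordinate ring of $(X,L)$. Assume one of the following.
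\begin{enumerate}
\item[(a)] $A$ is generated by $A_1$, and $A_1\ot H^0(M)\to H^0(L\ot M)$ is injective for general $M\in\Pic^mX$.
\item[(b)] $H^0(M)\ot H^0(M')\to H^0(M\ot M')$ is injective for general $(M,M')\in(\Pic^mX)^2$.
\end{enumerate}
Then $\uaut(A)=\Oscr(\Gm)$.
\end{theorem}
\begin{proof}
Let $n$ be any sufficiently large multiple of $m$, so that Lemma \ref{lem:span} applies, $L^n$ is very ample and $A_n=H^0(L^n)$. We first construct $\Pi$ and $\Pi'$ as in Lemma \ref{lem:flip}.

In case (a) let $\Pi$ consist of the single path which repeats the step $((1,0),A_1)$ $n$ times. Let $\Pi'$ be given by Lemma \ref{lem:span}, for an open set $\Omega$ on which the map in (a) is injective.

In case (b) let $\Theta\subset(\Pic^mX)^2$ be a non-empty open set on which the map is injective. Apply Lemma \ref{lem:span} to the image of $\Theta$ under the first projection, and extract a finite spanning set $\Pi$. The $M'$ such that $(M_\mu,M')\in\Theta$ for all $\mu$ occurring in $\Pi$ form a non-empty open set. Applying Lemma \ref{lem:span} to it gives $\Pi'$.

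So in both cases the entries of the matrix $z$ of $A_n$ commute. An element of $H$ which commutes with the entries of $z$ also commutes with those of $z^{-1}$. Using this twice, we see that the entries of $z$ and $z^{-1}$ generate a commutative subalgebra $R\subset H$ of finite type.

Embed $X$ by $|L^n|$. The matrix $z$ defines a linear automorphism of the ambient projective space over $R$. It maps $X_R$ into itself because $\delta$ is multiplicative. The resulting closed immersion $X_R\to X_R$ is an isomorphism on closed fibers, and hence an isomorphism by flatness. The automorphism scheme of $X$ is finite and reduced. So on each connected component of $\operatorname{Spec}R$ our automorphism is given by an automorphism of $X$, which preserves $L^n$. By Lemma \ref{lem:dense}(2) it is the identity. Therefore $z$ comes from an automorphism of the line bundle $L^n$ on $X_R$, which is multiplication by a unit of $R$. We conclude that every subspace of $A_n$ is a subcomodule.

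Now fix $k\ge0$ and $p\in X$, and choose $n$ as above such that $A_{n-k}$ has no base points. The multiplication map $A_{n-k}\ot A_k\to A_n/(I_p)_n$ is colinear, and hence so is its adjoint
\[
A_k\to A_{n-k}^*\ot A_n/(I_p)_n.
\]
The kernel of the adjoint is $(I_p)_k$. So $I_p$ is a subcomodule of $A$ for every $p$. By Lemma \ref{lem:points} the identity map of $H$ factors through $\Oscr(\Gm)$.
\end{proof}

\section{General curves}\label{sec:general}

\subsection{Injectivity of multiplication maps}
We now verify the two hypotheses of Theorem \ref{th:criterion}. For (a) we use the following result of Larson.

\begin{theorem}[{\cite[Theorem 1.2]{larson}}]\label{th:larson}
Let $X\subset\PP^r$ be a general Brill--Noether curve and put $\mathcal T=T_{\PP^r}|_X$. If $E$ is a general effective divisor of any degree $\ge0$, then $H^0(\mathcal T(-E))=0$ or $H^1(\mathcal T(-E))=0$.
\end{theorem}

\begin{lemma}\label{lem:a}
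If $d\ge rc$, then the homogeneous coordinate ring of a general Brill--Noether curve in $\PP^r$ satisfies \textup{(a)}.
\end{lemma}
\begin{proof}
By the Euler sequence the kernel of $A_1\ot H^0(M)\to H^0(L\ot M)$ is $H^0(\mathcal T^\vee\ot L\ot M)$. This is dual to $H^1(\mathcal T\ot N)$, where $N=K\ot L^{-1}\ot M^{-1}$ has degree $-k$ with $k=d+c-g+1$. By semicontinuity it suffices to find one line bundle $N$ of this degree for which $H^1(\mathcal T\ot N)=0$. We have
\[
\chi(\mathcal T\ot N)=(r+1)d+r(1-g)-rk=d-rc\ge0.
\]
So if $k\ge0$, Theorem \ref{th:larson} allows us to take $N=\Oscr_X(-E)$ with $E$ general.

Since $\chi(\mathcal T)=\rho+r(r+2)>0$, the same theorem gives $H^1(\mathcal T)=0$. So if $k<0$ we may take $N=\Oscr_X(E)$ for any effective $E$ of degree $-k$.
\end{proof}

\begin{lemma}\label{lem:b}
Condition \textup{(b)} holds for every curve if $c\le2$. It holds for a general curve if $(c-1)^2\le g$.
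\end{lemma}
\begin{proof}
The case $c=1$ is clear. Let $c=2$, and let $M$ be non-special with base divisor $Z$. By the base point free pencil trick the kernel is $H^0(M'\ot M^{-1}(Z))$. The moving part of $|M|$ has degree at least two, so $\deg Z\le g-1$. Hence the kernel vanishes for general $M'$.

Now assume $(c-1)^2\le g$. Start from $X_0=\PP^1$ with $M=M'=\Oscr(c-1)$. The kernel of multiplication is a space of dimension $(c-1)^2$, and we view its elements as polynomials $\kappa(x,y)$ in an affine coordinate.

Attach a projective line with coordinates $s,t$ to $X_0$ at two general points $p,q$. Extend $M$ and $M'$ to it by $\Oscr(1)$. Every section extends uniquely, and $H^1$ remains zero. Given $\lambda\in\CC^*$ we can choose the gluings so that sections $f$ of $M$ and $f'$ of $M'$ extend as
\[
f(p)s+f(q)t\qquad\text{and}\qquad f'(p)s+\lambda f'(q)t.
\]
Looking at the coefficient of $st$, we see that an element $\kappa$ of the new kernel satisfies
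\[
\lambda\kappa(p,q)+\kappa(q,p)=0.
\]
For general $p,q,\lambda$ this excludes any given non-zero $\kappa$.

Attach $g$ lines to $X_0$ in this way. We obtain a connected nodal curve of arithmetic genus $g$, with two non-special line bundles of degree $g-1+c$ for which multiplication is injective. Such a curve can be smoothed, and the line bundles extend since there is no $H^2$ on a curve. Non-speciality and injectivity persist on nearby fibers. As the moduli space of curves of genus $g$ is irreducible, (b) holds for a general curve.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:second}}\label{sec:proofs}

\begin{lemma}\label{lem:nonres}
If $\rho>0$, then $L=\Oscr_X(1)$ is non-resonant for a very general Brill--Noether curve $X$.
\end{lemma}
\begin{proof}
A very general curve has a simple Jacobian. So it suffices to show that $M_\mu\not\cong\Oscr_X$ for each of the countably many $\mu\ne0$ of degree zero. The condition $M_\mu\cong\Oscr_X$ is closed, and on a given curve it is satisfied by only finitely many $L$. On the other hand, by Brill--Noether theory \cite[Ch.\ V]{ACGH} the line bundles $L$ which occur on a general curve form a family of dimension $\min(\rho,g)>0$. Hence the condition defines a proper closed subset.
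\end{proof}

Theorem \ref{th:main} now follows from Theorem \ref{th:criterion} together with Lemmas \ref{lem:a}, \ref{lem:b} and \ref{lem:nonres}. The first part of Theorem \ref{th:second} is Theorem \ref{th:fd} and Corollary \ref{cor:actions}. The second part follows from Theorem \ref{th:criterion} and Lemma \ref{lem:b}.

\begin{remark}\label{rem:lines}
Suppose $\rho>0$ and $d<rc$. Write $d=jc$ and $g-1=ic$, so that $j<r$. From $\rho>0$ we get $(r+1)d>r(g-1)$. Hence $i<j+j/r$, and so $i\le j$.
\end{remark}

\begin{example}\label{ex:koszul}
Let $L$ be non-resonant of degree $d\ge2g+2$, with $d$ prime to $g-1$. Then $A=\bigoplus_nH^0(L^n)$ is a commutative Koszul domain \cite{butler}, and $\uaut(A)=\Oscr(\Gm)$.

On the other hand, write $A=TV/(Q)$. The dual of $\uend(A)_n$ is the algebra of endomorphisms of $V^{\ot n}$ which preserve the $n-1$ subspaces $V^{\ot i}\ot Q\ot V^{\ot(n-2-i)}$. By Koszulity these generate a distributive lattice \cite[Ch.\ 2]{PP}. So $V^{\ot n}$ has a decomposition into at most $2^{n-1}$ summands such that each of the subspaces is a sum of summands. Counting block diagonal endomorphisms gives
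\[
\dim\uend(A)_n\ge(\dim V)^{2n}/2^{n-1}.
\]
Thus $\uend(A)$ has exponential growth, whereas its image in the Hopf envelope is $\CC[u]$.
\end{example}

\section{Varieties with hidden symmetries}

We finish with two constructions which show that the hypotheses $g\ge2$ and ``$L$ non-resonant'' cannot be dropped.

\subsection{Double covers}
The first one is a skew derivation, of the kind familiar from actions of Taft algebras on fields \cite{EW2}.

\begin{example}
Let $X\to\PP^1$ be a double cover of any genus $g$, with involution $\sigma$. Let $L$ be ample with $\sigma^*L\cong L$. If $g\le1$, such a $\sigma$ exists for every ample $L$. Lift $\sigma$ to an involution of $L$. After changing its sign if necessary, it acts trivially on the fibers over at least $g+1$ of the $2g+2$ fixed points. By Riemann--Roch there is a non-constant rational function $h$ whose poles are simple and lie among these points.

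Let $A=\bigoplus_nH^0(L^n)$, and let $D$ be the algebra of upper triangular $2\times2$ matrices. Then
\[
\psi(a)=\begin{pmatrix}a&h(a-\sigma a)\\0&\sigma a\end{pmatrix}
\]
is a graded algebra morphism $A\to D\ot A$. Its matrices are totally invertible, since this can be tested modulo the radical of $D$. By Lemma \ref{lem:extend} we get a morphism $\uaut(A)\to D$. It is surjective because $1$, $\sigma$ and $h(1-\sigma)$ are linearly independent. So $\uaut(A)$ is not commutative.
\end{example}

\subsection{Complete intersections}
The second construction needs no classical symmetry. We use the theorem of Herzog, Ulrich and Backelin \cite{HUB} that a standard graded complete intersection ring has an Ulrich module. This is a non-zero graded maximal Cohen--Macaulay module $U$, generated in degree zero, whose multiplicity equals $\dim U_0$. Over the polynomial ring on any linear system of parameters, such a module is freely generated by $U_0$.

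\begin{theorem}\label{th:ci}
Let $X\subset\PP^{n-1}$ be an integral complete intersection which is not a linear space, and let $A$ be its homogeneous coordinate ring. Then $\uaut(A)$ has a non-commutative finite dimensional quotient algebra.
\end{theorem}
\begin{proof}
Write $A=P/(f_1,\ldots,f_t)$ with $P=\CC[x_1,\ldots,x_n]$. We may assume $\deg f_i\ge2$. Let $Y\subset\PP^{2n-1}$ be defined by the equations $f_i(x)=f_i(y)$. Its intersection with $\{y=0\}$ is $X$, so all its components have codimension $t$. A linear component would meet $\{y=0\}$ in a linear subspace of $X$ of dimension at least $\dim X$. So no component is linear.

Choose general linear forms $\ell_1,\ldots,\ell_{n-t}$ in $x,y$ and put
\[
R=\CC[x,y]/(f_1(x)-f_1(y),\ldots,f_t(x)-f_t(y),\ell_1,\ldots,\ell_{n-t}).
\]
Both $R/(x)$ and $R/(y)$ are finite dimensional. So $R$ is a complete intersection of dimension $n$, and both $x$ and $y$ are systems of parameters. By Bertini's theorem no component of $\Proj R$ is linear.

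Let $U$ be an Ulrich module over $R$. Put $W=U_0$ and $D=\End(W)^{\mathrm{op}}$, acting on $W$ from the right. Then $U=W\ot P$, and we may write
\[
(v\ot1)y_i=\sum_jvz_{ij}\ot x_j\qquad(v\in W)
\]
with $z_{ij}\in D$. The $y_i$ commute, so $x_i\mapsto\sum_jz_{ij}\ot x_j$ defines an algebra morphism $P\to D\ot P$. It sends $f_i$ to $1\ot f_i$, and hence it induces $\psi:A\to D\ot A$. The matrix $z$ is invertible, because $W$ also freely generates $U$ over $\CC[y]$.

We check that $z$ is totally invertible. The argument is the one behind the presentation of $\uaut(P)$ in \cite{RV}. The space $\wedge^iP_1\subset P_1^{\ot i}$ of antisymmetric tensors is an $\uend(P)$-subcomodule. Its matrix over $D$ is a diagonal block of an invertible block triangular matrix, so it is invertible since $D$ is finite dimensional. Let $z'$ and $\Delta\in D^\times$ be these matrices for $i=n-1$ and $i=n$. Choose the basis $(x'_j)$ of $\wedge^{n-1}P_1$ such that $\wedge^nP_1$ is spanned by $\sum_jx_j\ot x'_j=\pm\sum_jx'_j\ot x_j$. Applying the coaction to this tensor gives $z^tz'=\Delta\cdot1=z'^tz$. Hence
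\[
(z^{-1})^t=\Delta^{-1}z',\qquad(z'^{-1})^t=\Delta^{-1}z.
\]
It follows that the set of matrices $\Delta^az\Delta^b$ and $\Delta^az'\Delta^b$, with $a,b\in\ZZ$, is stable under taking the transpose of the inverse. So Lemma \ref{lem:extend} gives a morphism $\uaut(A)\to D$ whose image contains the $z_{ij}$.

Suppose that the $z_{ij}$ commute. Then they have a common eigenvector $v\in W$, say $vz_{ij}=\zeta_{ij}v$. The subspace $v\ot P$ is an $R$-submodule of $U$, supported on the $n$-dimensional linear space $y_i=\sum_j\zeta_{ij}x_j$. This gives a linear component of $\Proj R$, which is a contradiction.
\end{proof}

\end{document}
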